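\documentclass[leqno,a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\P{{\bf P}}
\newcommand\E{{\bf E}}
\newcommand\Ph{\widehat{\bf P}}
\newcommand\Eh{\widehat{\bf E}}
\newcommand\Pb{\mathbb P}
\newcommand\Eb{\mathbb E}
\newcommand\T{\mathbb T}
\newcommand\V{\mathbb V}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\pa[1]{\overleftarrow{#1}}
\newcommand\Hr{{\bf (H_r)}}
\newcommand\Hp{{\bf (H_p)}}
\newcommand\HP{{\bf (H_\Psi)}}

\title{\textbf{A necessary and sufficient condition for the scaling limit of the recurrent random walk on a Galton--Watson tree in random environment}}
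\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a recurrent random walk on a supercritical Galton--Watson tree in random environment has a functional scaling limit. This happens if and only if an explicit function $\Psi$, built from the limit of the additive martingale and from a perpetuity, is regularly varying with index larger than $1$. The height and the trace of the walk then converge, in almost every environment, to a stable height process and to the tree that it codes, with an explicit normalisation. We also characterise tightness and identify all subsequential limits. No moment or non-lattice assumption is made.
\end{abstract}

\section{Introduction}

Let $N$ be a random sequence of real numbers, possibly empty or infinite. It generates a branching random walk $\V=(\T,(V(u))_{u\in\T})$: the root $\rho$ has $V(\rho)=0$, and, independently for each vertex $u$, the displacements $V(v)-V(u)$ of its children $v\in c(u)$ form a copy of $N$. We write $|u|$ for the generation of $u$, $\pa u$ for its parent, $u_k$ for its ancestor in generation $k$, $\T_u$ for the subtree rooted at $u$, and $A(u):=\e^{-(V(u)-V(\pa u))}$. The law of $\V$ is $\Pb$, and $\Pb^*$ is this law conditioned on survival.

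Given $\V$, the walk $(X_n)_{n\ge0}$ starts at $\rho$. From $u$ it moves to $v\in c(u)$ with probability $A(v)/(1+\sum_{w\in c(u)}A(w))$, and otherwise to $\pa u$. It is reflected at an extra vertex $\pa\rho$ of height $-1$. Its quenched law is $\P^\V$. Averaging over $\Pb$ and $\Pb^*$ gives the annealed laws $\P$ and $\P^*$. The \emph{trace} $\mathcal R_n$ is the set $\{X_0,\dots,X_n\}$ with the graph distance, pointed at $\rho$. Set
\[
\psi(t):=\Eb\Big[\sum_{|u|=1}\e^{-tV(u)}\Big].
\]
Our only standing hypothesis is that the tree is supercritical and that the recurrence criterion of R.~Lyons and R.~Pemantle \cite{LP} (see also \cite{Far}) is met:
\begin{equation}\tag{${\bf H_r}$}
\psi(0)\in(1,\infty],\qquad \psi(t)\le1\ \text{ for some }t\in(0,1].
\end{equation}

Functional limit theorems have been proved under the stronger hypothesis ${\bf (H_c)}$: $\psi(0)>1$, $\psi(1)=1$ and $\psi'(1)<0$. The first is due to Y.~Peres and O.~Zeitouni \cite{PZ}. It concerns the \emph{$m$-biased walk}, for which $A\equiv1/m$ with $m=\psi(0)$, and was extended by A.~Dembo and N.~Sun \cite{DS}. In random environment, Y.~Hu and Z.~Shi \cite{HS} found that the order of the height is governed by $\kappa:=\inf\{t>1:\psi(t)\ge1\}$. Brownian limits were obtained by G.~Faraud \cite{Far} for large $\kappa$, and by E.~A\"id\'ekon and L.~de~Raph\'elis \cite{AdR} for $\kappa>2$.

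The closest work to ours is that of L.~de~Raph\'elis \cite{dR}. He assumes that $\kappa\in(1,2]$, that $N$ is non-lattice (not almost surely contained in some $d\mathbb Z$), and that
\begin{equation}\tag{${\bf H_\kappa}$}
\psi(\kappa)=1,\qquad \Eb\Big[\sum_{|u|=1}(-V(u))^+\e^{-\kappa V(u)}\Big]<\infty,\qquad \Eb\Big[\Big(\sum_{|u|=1}\e^{-V(u)}\Big)^\kappa\Big]<\infty .
\end{equation}
He proves convergence to a $\kappa$-stable height process, up to a constant $C^\star$ that involves a limit left uncomputed. D.~Qian and Y.~Xiao \cite{QX} later obtained a similar result for the $m$-biased walk when the offspring law has a regularly varying tail. Local times, return times and conductances in the subdiffusive regime are studied in \cite{Hu,Kag,Rou}. Each of these limit theorems gives a sufficient condition. Our purpose is to find the exact one.

\medskip
Let us describe the limits. Let $Y$ be a centred L\'evy process without negative jumps, with $\E[\e^{-\lambda Y_t}]=\e^{t\Phi(\lambda)}$ and $\int^\infty d\lambda/\Phi(\lambda)<\infty$. We call such a $\Phi$ a \emph{mechanism}, and write $H^\Phi$ for the continuous height process of $Y$, as defined in \cite{DLG}. For $\Phi(\lambda)=\lambda^\alpha$ we write $H^{(\alpha)}$; thus $H^{(2)}=\sqrt2|B|$ with $B$ a standard Brownian motion. The real tree $\mathcal T_H$ is the quotient of $[0,1]$ by the pseudo-distance $H_s+H_t-2\min_{[s,t]}H$. We use the Skorokhod topology for processes and the pointed Gromov--Hausdorff topology for trees.

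Suppose that $\psi(1)=1$. Let $W$ be the limit of the martingale $W_k:=\sum_{|u|=k}\e^{-V(u)}$, and $W^u$ its analogue in $\T_u$. Let $(\widehat S_k)$ be a random walk independent of $\V$, with $\Eb[F(\widehat S_1)]=\Eb[\sum_{|u|=1}\e^{-V(u)}F(V(u))]$. We define
\begin{equation}\label{Psi}
R:=\sum_{k\ge1}\e^{-\widehat S_k},\qquad
\Psi(\lambda):=\Eb\bigg[\frac{(\lambda W)^2}{(1+\lambda RW)\,(1+\lambda(1+R)W)}\bigg],
\end{equation}
the integrand being $0$ if $W=0$ or $R=\infty$. Then $\Psi(\lambda)\le\lambda$, and $\Psi(\lambda)/\lambda^2$ is non-increasing. Unless it vanishes identically, $\Psi$ is continuous and strictly increasing, and for large $n$ we set
\begin{equation}\label{cn}
a_n:=\frac1{\Psi^{-1}(2/n)},\qquad c_n:=\frac n{2a_n},\qquad \Psi_n(\lambda):=\frac n2\,\Psi\Big(\frac\lambda{a_n}\Big).
\end{equation}

\begin{theorem}\label{main}
Suppose $\Hr$. The following are equivalent.
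\begin{itemize}
\item[(i)] For some sequence $b_n\to\infty$, the process $(|X_{\fl{nt}}|/b_n)_{t\ge0}$ converges in law under $\P^*$ to a process that is not almost surely identically zero.
\item[(ii)] $\psi(1)=1$, and $\Psi$ is positive and regularly varying at $0$ with an index $\alpha>1$.
\end{itemize}
In that case $\alpha\le2$ and, under $\P^\V$ for $\Pb^*$-almost every $\V$, hence also under $\P^*$,
\[
\frac1{c_n}\Big((|X_{\fl{nt}}|)_{t\ge0},\mathcal R_n\Big)\Longrightarrow\big(H^{(\alpha)},\mathcal T_{H^{(\alpha)}}\big).
\]
\end{theorem}

Without regular variation we can still describe all limits. Call a sequence $b_n\to\infty$ \emph{admissible} if the processes $(|X_{\fl{nt}}|/b_n)_{t\ge0}$ are tight under $\P^*$ and no limit point is almost surely identically zero. Consider the condition
\begin{equation}\tag{${\bf H_\Psi}$}
\psi(1)=1,\quad\Psi\not\equiv0,\quad\exists\,\alpha_0>1,\ C<\infty:\ \ \Psi(x\lambda)\le Cx^{\alpha_0}\Psi(\lambda)\ \text{ for all }x,\lambda\in(0,1].
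\end{equation}

\begin{theorem}\label{sub}
Suppose $\Hr$. An admissible sequence exists if and only if $\HP$ holds. In that case $(c_n)$ is admissible, $(\Psi_n)$ is relatively compact for pointwise convergence, and its limit points are mechanisms. Moreover, for $\Pb^*$-almost every $\V$, along every subsequence on which $\Psi_n\to\Phi$,
\[
\frac1{c_n}\Big((|X_{\fl{nt}}|)_{t\ge0},\mathcal R_n\Big)\Longrightarrow\big(H^{\Phi},\mathcal T_{H^{\Phi}}\big)\qquad\text{under }\P^\V .
\]
\end{theorem}

The criterion can be checked in practice. Put $\theta_\alpha:=\Eb[(1+R)^{\alpha-1}-R^{\alpha-1}]$.

\begin{corollary}\label{cor}
Suppose $\psi(0)>1$ and $\psi(1)=1$.
\begin{itemize}
\item[(a)] Suppose that $U(x):=\Eb[W^2\mathbf 1_{\{W\le x\}}]$ is not identically zero and is regularly varying at $\infty$ with index $2-\alpha$, where $\alpha\in(1,2]$. Then Theorem~\ref{main} applies, and
$\Psi(\lambda)\sim\Gamma(3-\alpha)\Gamma(\alpha-1)\,\theta_\alpha\,\lambda^2U(1/\lambda)$.
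\item[(b)] Suppose ${\bf (H_c)}$ and ${\bf (H_\kappa)}$ with $\kappa<2$ and $N$ non-lattice. Then Theorem~\ref{main} applies with $\alpha=\kappa$ and $c_n\sim C^\star n^{1-1/\kappa}$, where
\[
C^\star=2^{\frac1\kappa-1}\bigg(\frac{\pi\,\theta_\kappa}{|\sin\pi\kappa|\,\psi'(\kappa)}\;\Eb\Big[W^\kappa-\sum_{|u|=1}\big(A(u)W^u\big)^\kappa\Big]\bigg)^{-1/\kappa}.
\]
\item[(c)] Suppose ${\bf (H_c)}$ and ${\bf (H_\kappa)}$ with $\kappa=2$. Whether or not $N$ is lattice, Theorem~\ref{main} applies, and $|X_{\fl{nt}}|/\sqrt{n/\ln n}$ converges to $\sqrt{2\psi'(2)/\sigma^2}\,|B_t|$, where $\sigma^2:=\Eb[\sum_{|u|=|v|=1,\,u\ne v}A(u)A(v)]$.
\item[(d)] Suppose ${\bf (H_c)}$ and ${\bf (H_\kappa)}$ with $\kappa<2$ and $N$ lattice of span $d$. Then $\Psi(\lambda)\sim\lambda^\kappa\chi(\ln\lambda)$ for a continuous, positive, $d$-periodic function $\chi$, and Theorem~\ref{sub} applies. A scaling limit exists if and only if $\chi$ is constant. For every $\kappa\in(1,2)$ there is such an environment with no scaling limit.
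\item[(e)] The $m$-biased walk has a scaling limit if and only if the offspring law is in the domain of attraction of a stable law of index $\alpha\in(1,2]$, finite variance included.
\end{itemize}
\end{corollary}

\begin{remark}
Part (b) computes the constant of \cite{dR}. Parts (c) and (d) show that the non-lattice assumption made there can be removed for $\kappa=2$, and cannot for $\kappa<2$. Lattice effects also prevent convergence for transient walks on trees with leaves \cite{BFGH}. Part (e) contains a converse to \cite{PZ,QX}.
\end{remark}

\begin{remark}
The condition in (a) says that $W$ is in a stable domain of attraction, whatever the origin of its tail. We do not claim that it is necessary in general: the exact criterion is the one on $\Psi$.
\end{remark}

Section~\ref{s2} reduces the problem to three propositions, and Section~\ref{s3} collects estimates on edge local times. Section~\ref{s4} contains the main new step. There we replace the tail analysis of \cite{dR} by a comparison of two exact identities, which uses no regularity of any tail. Section~\ref{s5} transfers convergence between the walk and a Galton--Watson forest, in both directions. The theorems and the corollary are proved in Sections~\ref{s6} and~\ref{s7}.

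\section{Overview of the proof}\label{s2}

Most of the work is done under the auxiliary hypothesis
\begin{equation}\tag{${\bf H_p}$}
\psi(0)>1,\quad\psi(1)=1,\quad\text{and for some }p\in(1,2],\quad\psi(p)<1,\quad\Eb[W_1^p]<\infty .
\end{equation}
It follows from each side of the equivalences in Theorems~\ref{main} and~\ref{sub}, as we shall see. The letters $c,C$ denote positive constants that may change from line to line. We often use the von Bahr--Esseen inequality \cite{vBE}: $\E|\sum Y_i|^p\le2\sum\E|Y_i|^p$ for independent centred variables.

\begin{lemma}\label{mom}
(i) Under $\Hp$, $W_k\to W$ in $L^p$, $W>0$ $\Pb^*$-a.s., $\Eb[R^{p-1}]<\infty$, and $c\lambda^2\le\Psi(\lambda)\le C\lambda^p$ for $\lambda\le1$.

(ii) Suppose $\psi(0)>1$ and $\psi(1)=1$. If $0<\Eb[W^p]<\infty$ for some $p\in(1,2]$, then $\Hp$ holds. In particular $\HP$ implies $\Hp$.
\end{lemma}

\begin{proof}
(i) We have $\Eb|W_{k+1}-W_k|^p\le C\psi(p)^k$, which gives the convergence. Then $\Pb(W=0)$ is a fixed point in $[0,1)$ of the offspring generating function, so it is the extinction probability. Also $\Eb[R^{p-1}]\le\sum_k\psi(p)^k$. The bounds on $\Psi$ follow from the monotonicity of $\Psi(\lambda)/\lambda^2$ and from $x^2/(1+x)\le x^p$.

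(ii) We have $W=\sum_{|u|=k}\e^{-V(u)}W^u$, since Fatou's lemma gives one inequality and the means agree. So the conditional mean of $W$ given $k$ generations is $W_k\Eb[W]$. Letting $k\to\infty$ gives $\Eb[W]=1$, and then $\Eb[W_1^p]\le\Eb[W^p]$. With positive probability two children have $W^u>0$. Hence $\psi(p)\Eb[W^p]=\Eb[\sum_{|u|=1}(A(u)W^u)^p]<\Eb[W^p]$. Finally, under $\HP$,
\[
\Pb(W>1/\lambda)\,\Eb\Big[\frac1{(1+R)(2+R)}\Big]\le\Psi(\lambda)\le C\lambda^{\alpha_0},
\]
so $0<\Eb[W^p]<\infty$ for $1<p<\alpha_0$.
\end{proof}

\subsection{Reduction of trees}

We use the reduction of \cite{AdR,dR}. Assume $\Hp$. Let $T_j$ be the time of the $j$th step from $\pa\rho$ to $\rho$. The \emph{type} $\beta^{(j)}(u)$ of $u$ is the number of steps from $\pa u$ to $u$ up to time $T_j$; thus $\beta^{(j)}(\rho)=j$. Under $\P_j$ we consider the annealed walk on $[0,T_j)$, and write $\beta$ for $\beta^{(j)}$. Set
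\[
\cB:=\{u\ne\rho:\ \beta(u)\ge1,\ \beta(u_k)\ne1\text{ for }0<k<|u|\},\qquad \cL:=\{u\in\cB:\beta(u)=1\},\qquad L:=\#\cL .
\]
More generally, for $\ell\ge1$, let $\cL_\ell$ be the set of vertices that are the first of type $1$ on their ancestral line from generation $\ell$ on. Thus $\cL_1=\cL$. The walk enters $\T_u$ exactly once for each $u\in\cL_\ell$. The part of the path from its arrival at $u$ to its return to $\pa u$, both included, is called the \emph{piece} at $u$. Distinct pieces occupy disjoint time intervals.

\begin{lemma}\label{pieces}
Under $\P_j$, given the path with its pieces erased and their locations marked, the pieces are independent copies of $(X_k)_{k<T_1}$ under $\P$. Consider also two walks that are independent given $\V$. On the event that no vertex of generation $\ell$ is visited by both, the same statement holds jointly for the pieces of both walks.
\end{lemma}

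\begin{proof}
The annealed probability of given finite paths is the expectation of a product of transition probabilities. The factor for a step from $w$ depends only on $(A(v))_{v\in c(w)}$. The steps of the piece at $u$ are exactly the steps taken from $\T_u$; for two walks, this is true on the stated event. So the expectation factorises. The marked erased paths determine that event, and any choice of pieces may be inserted in them.
\end{proof}

Let $\widetilde X$ be the \emph{walk on the forest}: the concatenation of independent copies of $(X_k)_{k<T_1}$, each in its own environment. By Lemma~\ref{pieces}, its vertices of type $1$, with the inherited genealogy, form a Galton--Watson forest whose offspring law is that of $L$ under $\P_1$. List them as $u(0),u(1),\dots$ in the order of their first visits. This is a depth-first order. Let $H^1(i)$ be the generation of $u(i)$ in this forest.

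\begin{proposition}\label{key}
Suppose $\Hp$, and let $\mu:=1/\Eb[(1+R)^{-2}]$. Then $\E_1[L]=1$ and
\[
g(\lambda):=\ln\E_1\big[\e^{-\lambda(L-1)}\big]\sim\mu\Psi(\lambda)\qquad(\lambda\to0).
\]
\end{proposition}

We write $n':=n/(2\mu)$. In the next two statements, $(b_n)$ is a sequence with $b_n/\ln^2n\to\infty$, and $H$ is any continuous process.

\begin{proposition}\label{forest}
Suppose $\Hp$. Along any subsequence, $(|\widetilde X_{\fl{nt}}|/b_n)_t\Rightarrow H$ if and only if $(\mu H^1(\fl{n't})/b_n)_t\Rightarrow H$.
\end{proposition}

\begin{proposition}\label{tree}
Suppose $\Hp$. Along any subsequence, $(|\widetilde X_{\fl{nt}}|/b_n)_t\Rightarrow H$ if and only if $(|X_{\fl{nt}}|/b_n)_t\Rightarrow H$ under $\P^*$. In that case $b_n^{-1}((|X_{\fl{nt}}|)_t,\mathcal R_n)\Rightarrow(H,\mathcal T_H)$ under $\P^\V$, for all $\V$ outside a $\Pb^*$-null set that does not depend on the subsequence.
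\end{proposition}

\subsection{Height processes of Galton--Watson forests}

Let $(\Sigma_i)$ be the \L ukasiewicz path of the forest of type-$1$ vertices. It is a random walk with steps distributed as $L-1$, non-degenerate because $\P_1(L=0)>0$. We use two known facts.

\medskip\noindent
{\bf (F1)} \cite[Theorems 2.1.1 and 2.3.1]{DLG}. Let $a_n\to\infty$ and $n'/a_n\to\infty$ along a sequence of integers. Suppose that $(\Sigma_{\fl{n't}}/a_n)_t$ converges to the L\'evy process of a mechanism $\Phi$. Suppose also that, for every $\delta>0$, the probability that the first $\fl{a_n}$ trees all have height less than $\delta n'/a_n$ has a positive lower limit. Then $((a_n/n')H^1(\fl{n't}))_t\Rightarrow H^\Phi$.

\medskip\noindent
{\bf (F2)} \cite[Section 1]{LG}. $H^1(i)$ has the law of the number of weak ascending ladder epochs of $\Sigma$ in $\{1,\dots,i\}$.

\medskip
The following consequence of (F2) will give the necessity of our conditions. Let $\eta$ be the inverse of $g$, which is a convex increasing bijection of $[0,\infty)$. Let $\xi$ be an independent exponential variable of mean $1$.

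\begin{lemma}\label{geom}
Under $\Hp$, as $q\to0$, $\frac q{\eta(q)}H^1(\fl{\xi/q})$ converges in law to $\xi$.
\end{lemma}

\begin{proof}
The time $\fl{\xi/q}$ is geometric. By (F2) and lack of memory, $H^1(\fl{\xi/q})$ is geometric on $\{0,1,\dots\}$. Let $\e^{-y}$ be the Laplace transform at $q$ of the size of one tree. Then $\e^{-y}=\e^{-q}\E_1[\e^{-yL}]$, so $y=\eta(q)$. Since $H^1$ vanishes exactly at the roots,
\[
\P\big(H^1(\fl{\xi/q})=0\big)=(1-\e^{-q})\sum_{i\ge0}\e^{-i\eta(q)}\sim q/\eta(q).
\]
This tends to $0$ because $g(\lambda)=o(\lambda)$.
\end{proof}

\section{Edge local times and change of measure}\label{s3}

In Sections~\ref{s3}--\ref{s5} we assume $\Hp$. Let $\xi_i$ denote a Gamma variable of shape $i$ and scale $1$, independent of everything else, and let $\widehat A:=\e^{-\widehat S_1}$.

Given $\V$, the types form a branching Markov chain. Given $\beta(u)=i$, the vector $(\beta(v))_{v\in c(u)}$ is negative multinomial \cite[Lemma 5]{dR}. Equivalently, given $\xi_i$, its entries are independent Poisson variables with means $\xi_iA(v)$. Under $\P_i$, given the displacements and types in the first generation, the subtrees are therefore independent with laws $\P_{\beta(v)}$. Also $Z_k:=\sum_{|u|=k}\beta(u)$ has quenched mean $iW_k$.

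Size-biasing the Poisson and Gamma laws gives the many-to-one formula of \cite{AdR,dR}:
\begin{equation}\label{mto}
\E_i\Big[\sum_{|u|=k}\beta(u)F(\beta(u_1),\dots,\beta(u_k))\Big]=i\,\Eh_i[F(\beta_1,\dots,\beta_k)].
\end{equation}
Here $(\beta_k)$ is, under $\Ph_i$, the Markov chain started at $i$ that jumps from $j$ to $1+\mathrm{Poisson}(\widehat A\xi_{j+1})$.

Its invariant law $\pi$, found in \cite{AdR}, is that of $\beta=1+\mathrm{Poisson}(R\xi_2)$. Indeed, given $R$, the variable $\xi_{\beta+1}$ has the law of $(1+R)\xi_2$, and $\widehat A(1+R)$ has the law of $R$ when the factors are independent. Thus $\pi_i=i\,\Eb[R^{i-1}/(1+R)^{i+1}]$. A geometric sum of exponential variables is exponential, so for $F\ge0$,
\begin{equation}\label{mix}
\sum_{i\ge1}\frac{\pi_i}i\,\E[F(\xi_i)]=\E\bigg[\frac{F((1+R)\xi_1)}{1+R}\bigg].
\end{equation}
Let $\tau:=\min\{k\ge1:\beta_k=1\}$. The chain is irreducible and $\Eh_1[\tau]=1/\pi_1=\mu$. By \eqref{mto},
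\begin{equation}\label{means}
\E_i[L]=i,\qquad\E_1\Big[\sum_{u\in\cB}\beta(u)\Big]=\mu .
\end{equation}

The next two lemmas are versions of Lemma~10 and Proposition~6 of \cite{dR}. We prove them under $\Hp$ alone.

\begin{lemma}\label{lyap}
There is $\vartheta<1$ such that, for all $i\ge1$ and $k\ge0$,
\[
\Eh_i[\beta_k^{p-1}]\le Ci^{p-1},\qquad\Eh_i[\beta_k^{p-1}\mathbf 1_{\{\tau>k\}}]\le Ci^{p-1}\vartheta^k .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and subadditivity,
$\Eh_i[\beta_1^{p-1}]\le\E[(1+(i+1)\widehat A)^{p-1}]\le2+\psi(p)i^{p-1}$.
Iterating gives the first bound. Fix $\vartheta_0\in(\psi(p),1)$, then $i_0$ such that $2+\psi(p)i^{p-1}\le\vartheta_0i^{p-1}$ for $i>i_0$, then $K$ such that $K\Ph_i(\beta_1=1)\ge2$ for $i\le i_0$. For every $i$,
\[
\Eh_i\big[(\beta_1^{p-1}+K)\mathbf 1_{\{\beta_1\ne1\}}\big]\le\vartheta_0i^{p-1}+K\le\frac{\vartheta_0+K}{1+K}\,(i^{p-1}+K).
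\]
Iterating gives the second bound.
\end{proof}

\begin{lemma}\label{LW}
We have $\E_i[L^p]\le Ci^p$ and $\E_1[Z_k^p]\le C(1+k)^p$. As $i\to\infty$, the law of $L/i$ under $\P_i$ converges to that of $W$.
\end{lemma}

\begin{proof}
Under $\P_1$, $Z_1$ is geometric with conditional mean $W_1$, so $\E_1[Z_1^p]<\infty$. By Minkowski's inequality, $\E_i|Z_1-i|^p\le Ci^p$. Let $\mathcal A_0:=\{\rho\}$, let $\mathcal A_k$ be generation $k$ of $\cB\setminus\cL$ for $k\ge1$, and set
\[
M_k:=\sum_{u\in\mathcal A_k}\beta(u)+\#\{u\in\cL:|u|\le k\}.
\]
Then $M_0=i$, and $M_k=L$ for large $k$. The increment $M_{k+1}-M_k$ is the sum over $u\in\mathcal A_k$ of the variables $\sum_{v\in c(u)}\beta(v)-\beta(u)$. Given the types up to generation $k$, these are independent and centred. Hence
\[
\E_i|M_{k+1}-M_k|^p\le C\,\E_i\Big[\sum_{u\in\mathcal A_k}\beta(u)^p\Big]=Ci\,\Eh_i[\beta_k^{p-1}\mathbf 1_{\{\tau>k\}}]\le Ci^p\vartheta^k .
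\]
So $\|L-M_k\|_p\le Ci\vartheta^{k/p}$, and $k=0$ gives the first bound. The same computation without stopping gives $\E_1|Z_{k+1}-Z_k|^p\le C$, and hence the second.

Fix $k$. By \eqref{mto}, $\E_i|Z_k-M_k|\le2i\,\Ph_i(\tau\le k)$. This is $o(i)$, because $\beta_1,\dots,\beta_k$ tend to infinity in probability with $i$. The excursions from $\pa\rho$ are i.i.d.\ given $\V$, so $Z_k/i\to W_k$ by the law of large numbers. It remains to let $k\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{s4}

Let $\varphi(x):=\e^{-x}-1+x$. For a summable family $\mathbf q=(q_v)$ in $[0,1]$, let
\[
Q(\mathbf q):=\prod_v(1-q_v)-1+\sum_vq_v .
\]
For independent non-negative variables $Y_v$ whose sum is integrable,
\begin{equation}\label{defect}
\E\Big[\varphi\Big(\sum_vY_v\Big)-\sum_v\varphi(Y_v)\Big]=Q\big((\E[1-\e^{-Y_v}])_v\big).
\end{equation}

\begin{lemma}\label{Q}
Let $s\in(0,1]$. If $sq_v\le q'_v\le q_v/s$ for all $v$, then $s^2Q(\mathbf q)\le Q(\mathbf q')\le s^{-2}Q(\mathbf q)$.
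\end{lemma}

\begin{proof}
We have $Q(\mathbf q)=\E[(J-1)^+]$, where $J$ counts the successes in independent trials of probabilities $q_v$. So $Q$ is non-decreasing. Keep each success independently with probability $s$, and let $J'$ be the number kept. Each of the $(J-1)^+$ pairs made of the first success and another one is kept with probability $s^2$. At most $(J'-1)^+$ of these pairs are kept. Hence $Q(s\mathbf q)\ge s^2Q(\mathbf q)$, and both bounds follow.
\end{proof}

\subsection{Two identities}

Let $L_v$ be the number of vertices of $\cL$ in $\T_v$, for $|v|=1$. Its conditional law given $\beta(v)=j$ is that of a variable $L^{[j]}$, where $L^{[0]}=0$, $L^{[1]}=1$, and $L^{[j]}$ has the law of $L$ under $\P_j$ for $j\ge2$. With $J_y$ an independent Poisson variable of mean $y$, set
\[
f_\lambda(y):=\E\big[1-\e^{-\lambda L^{[J_y]}}\big],\qquad f(x):=\Eb\big[1-\e^{-xW}\big].
\]

\begin{lemma}\label{ident}
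For every $\lambda>0$,
\begin{align}
\pi_1\big(\E_1[\e^{-\lambda L}]-\e^{-\lambda}\big)&=\sum_{i\ge1}\frac{\pi_i}i\,\E\Big[Q\big((f_\lambda(\xi_iA(v)))_{|v|=1}\big)\Big],\label{id1}\\
\Psi(\lambda)&=\sum_{i\ge1}\frac{\pi_i}i\,\E\Big[Q\big((f(\lambda\xi_iA(v)))_{|v|=1}\big)\Big].\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $G_i:=\E_i[\varphi(\lambda L)]$ and $G'_i:=\E[\varphi(\lambda L^{[i]})]$. Both are at most $\lambda i$, and they are equal for $i\ge2$. Under $\P_i$, $L=\sum_{|v|=1}L_v$. Given $\xi_i$ and $(A(v))_{|v|=1}$, the $L_v$ are independent, with the laws of $L^{[J_y]}$ for $y=\xi_iA(v)$. By \eqref{defect} and \eqref{mto},
\[
G_i-i\,\Eh_i\big[G'_{\beta_1}/\beta_1\big]=\E\Big[Q\big((f_\lambda(\xi_iA(v)))_{|v|=1}\big)\Big].
\]
Multiply by $\pi_i/i$ and sum; all the series converge. By invariance of $\pi$, the left side gives $\sum_i\pi_i(G_i-G'_i)/i=\pi_1(G_1-\varphi(\lambda))$. This is \eqref{id1}, since $\E_1[L]=1$.

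For \eqref{id2}, define
\[
r(x):=\Eb\Big[Q\big((f(xA(v)))_{|v|=1}\big)\Big],\qquad \bar r(x):=\E[r(x\xi_1)],\qquad\Lambda(x):=\Eb\Big[\frac{(xW)^2}{1+xW}\Big].
\]
Note that $\Lambda(x)=\E[\varphi(x\xi_1W)]\le x$. Applying \eqref{defect} to $W=\sum_{|v|=1}A(v)W^v$ gives
\begin{equation}\label{rec}
\bar r(x)=\Lambda(x)-\Eb\Big[\sum_{|v|=1}\Lambda(xA(v))\Big]=\Lambda(x)-\Eb\big[\Lambda(x\widehat A)/\widehat A\big].
\end{equation}
By \eqref{mix}, and since $\widehat A(1+R)$ has the law of $R$, the right side of \eqref{id2} equals
\begin{equation}\label{PsiLam}
\Eb\bigg[\frac{\bar r(\lambda(1+R))}{1+R}\bigg]=\Eb\bigg[\frac{\Lambda(\lambda(1+R))}{1+R}-\frac{\Lambda(\lambda R)}R\bigg].
\end{equation}
This is $\Psi(\lambda)$, because $\frac{1+R}{1+(1+R)x}-\frac R{1+Rx}=\frac1{(1+Rx)(1+(1+R)x)}$.
\end{proof}

\subsection{Comparison of the two identities}

\begin{lemma}\label{unif}
As $\lambda\to0$, $f_\lambda(y)/f(\lambda y)\to1$ uniformly in $y\in(0,\infty)$.
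\end{lemma}

\begin{proof}
It suffices to treat sequences $(\lambda,y)$ with $\lambda\to0$ and $\lambda y\to x\in[0,\infty]$.

Suppose $x=0$. The variable $L^{[J_y]}$ has mean $y$. By Lemma~\ref{LW}, its $p$th moment is at most $C\E[J_y^p]\le C(y+y^p)$. Since $\varphi(s)\le s^p$,
\[
0\le\lambda y-f_\lambda(y)\le C\lambda^p(y+y^p)=o(\lambda y).
\]
Also $f(\lambda y)\sim\lambda y$, because $\Eb[W]=1$.

Suppose $0<x<\infty$. Then $y\to\infty$, so $L^{[J_y]}/y\Rightarrow W$ by Lemma~\ref{LW}. Both functions tend to $f(x)>0$.

Suppose $x=\infty$. Then $f(\lambda y)\to\Pb(W>0)$, and $\liminf f_\lambda(y)\ge\Pb(W>0)$ by the same convergence in law. On the other hand $L\le\#\T$. So $f_\lambda(y)\le\Eb[1-\e^{-\lambda\#\T}]$, which tends to $\Pb(\#\T=\infty)=\Pb(W>0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemmas~\ref{Q} and~\ref{unif}, the ratio of the right sides of \eqref{id1} and \eqref{id2} tends to $1$. Hence $\e^{g(\lambda)}-1=\e^\lambda(\E_1[\e^{-\lambda L}]-\e^{-\lambda})\sim\Psi(\lambda)/\pi_1=\mu\Psi(\lambda)$.
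\end{proof}

\section{From the Galton--Watson forest to the walk}\label{s5}

We use the following standard fact. Convergence in law to a continuous process is preserved by time changes that tend in probability, locally uniformly, to the identity.

\subsection{Proof of Proposition~\ref{forest}}

For a vertex $w$ visited by $\widetilde X$, let $w^*$ be its last ancestor of type $1$, possibly $w$ itself. Let $\|w\|$ be the generation of $w^*$ in the forest of type-$1$ vertices. At the extra parents of the roots, set $\|w\|:=-1$.

\emph{Heights.} Fix $\eps>0$. Let $\nu_k$ be the number of visits of $\beta_1,\dots,\beta_k$ to $1$. Under $\Ph_1$ the return times to $1$ are i.i.d.\ with mean $\mu$, and have an exponential moment by Lemma~\ref{lyap}. Cram\'er's theorem gives $\Ph_1(|k-\mu\nu_k|>\eps k)\le C\e^{-ck}$. Moreover $|k-\mu\nu_k|\le\mu k$. By \eqref{mto}, the expected number of visited vertices in the first $\fl{tn}+1$ trees for which
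\[
\big|\,|w|-\mu\|w\|\,\big|>\eps|w|+\ln^2n
\]
is at most $C(tn+1)\sum_{k\ge\mu^{-1}\ln^2n}\e^{-ck}$, which tends to $0$. As $\eps$ is arbitrary, $|\widetilde X_{\fl{nt}}|/b_n$ converges to $H$ if and only if $\mu\|\widetilde X_{\fl{nt}}\|/b_n$ does.

\emph{Times.} Let $t_i$ be the time of the first visit to $u(i)$. Let $D_i$ be the total time spent at vertices $w$ with $w^*=u(i)$. By Lemma~\ref{pieces}, the $D_i$ are i.i.d. Counting arrivals from parents and from children shows that $D_0$ has the law of $1+2\sum_{u\in\cB}\beta(u)-L$ under $\P_1$. Its mean is $2\mu$, by \eqref{means}.

By time $t_i$, the walk has spent $-\min_{r\le i}\Sigma_r=o(i)$ units of time at extra parents. It has also spent the whole of $D_r$ for each $r<i$, unless $u(r)$ is one of the $H^1(i)$ strict ancestors of $u(i)$. So, for every $K$,
\[
\Big|t_i-\sum_{r<i}D_r\Big|\le o(i)+KH^1(i)+\sum_{r<i}D_r\mathbf 1_{\{D_r>K\}}.
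\]
The ladder epochs of a centred non-degenerate walk have infinite mean. Hence $H^1(i)/i\to0$ in probability, by (F2). Letting $i\to\infty$ and then $K\to\infty$ gives $t_i/i\to2\mu$ in probability. By monotonicity, $t_{\fl{n's}}/n\to s$ in probability, locally uniformly in $s$.

\emph{Conclusion.} The times spent in the subtree of a type-$1$ vertex form an interval. Let $t_i\le k<t_{i+1}$. When it is defined, $\widetilde X_k^*$ is an ancestor of $u(i)$, since its interval contains $t_i$. If $u(i+1)$ has a parent in the type-$1$ forest, the interval of that parent contains $k$. Therefore
\[
H^1(i+1)-1\le\|\widetilde X_k\|\le H^1(i)=\|\widetilde X_{t_i}\| .
\]
With the time change above, this proves both implications.\qed

\subsection{Proof of Proposition~\ref{tree}}

The ideas of cutting the tree near generation $\ln^2n$ and of comparing two walks are taken from \cite{PZ,AdR}; the second goes back to \cite{BS}. Fix $0<\delta<\delta'<1-1/p$, and set
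\[
j=j_n:=\lceil n^{1/(1+\delta)}\rceil,\qquad\ell=\ell_n:=\lceil\ln^2n\rceil .
\]
Types now refer to $\beta^{(j)}$, and $Z_k^{(j)}$ is the sum of the types in generation $k$.

\emph{Step 1: $T_{j_n}/n\to\infty$, $\P^*$-a.s.} For $i\ge1$ let $K:=\lceil i^{\delta'}\rceil$. We have $T_i\ge\sum_{k<K}Z_k^{(i)}$. Given $\V$, this is a sum of $i$ i.i.d.\ terms. By the von Bahr--Esseen inequality and Lemma~\ref{LW},
\[
\E\Big|\frac1{iK}\sum_{k<K}\big(Z_k^{(i)}-iW_k\big)\Big|\le Ci^{1/p-1}K .
\]
This is summable along powers of $2$. Along them, $\liminf T_i/(iK)\ge W>0$, $\P^*$-a.s. Monotonicity then gives $T_i/i^{1+\delta}\to\infty$.

\emph{Step 2: vertices of type $1$ are frequent.} Let $\mathcal E_n$ be the event that every vertex $u$ visited before $T_j$ with $\ell\le|u|\le n^2$ has a vertex of type $1$ among $u_{|u|-\ell+1},\dots,u_{|u|}$. By \eqref{mto}, the Markov property and Lemma~\ref{lyap},
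\[
\P(\mathcal E_n^c)\le j\sum_{k\le n^2}\Ph_j(\beta_{k+1},\dots,\beta_{k+\ell}\ne1)\le Cn^2j^p\vartheta^\ell .
\]
This is summable, so almost surely $\mathcal E_n$ holds for all large $n$.

\emph{Step 3: the coupling.} Concatenate the pieces at the vertices of $\cL_\ell$ in chronological order, measuring the heights in each piece from its root. Continue with independent excursions in fresh environments, and call the result $\widetilde X^n$. By Lemma~\ref{pieces}, $|\widetilde X^n|$ has under $\P$ the law of $|\widetilde X|$.

For $k<T_j$, let $s_n(k)$ be the number of times in $[0,k)$ that belong to a piece. On $\mathcal E_n$, the vertices of $\cL_\ell$ and the positions taken outside the pieces have heights less than $2\ell$. If $k$ is in no piece, then $|\widetilde X^n_{s_n(k)}|=0$. So on $\mathcal E_n$, for all $k<T_j$,
\[
\big|\,|X_k|-|\widetilde X^n_{s_n(k)}|\,\big|\le2\ell,\qquad0\le k-s_n(k)\le2\sum_{h\le2\ell}Z_h^{(j)} .
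\]
The last sum has quenched mean $j\sum_{h\le2\ell}W_h=O(j\ell)=o(n)$, almost surely. The increments of $s_n$ are $0$ or $1$, so this time change can be inverted. In view of Step 1, $|X_{\fl{nt}}|/b_n\Rightarrow H$ is equivalent to $|\widetilde X^n_{\fl{nt}}|/b_n\Rightarrow H$. This holds along any subsequence, both under $\P^*$ and under $\P^\V$ for $\V$ outside a fixed $\Pb^*$-null set.

\emph{Step 4: concentration.} Let $F$ be a measurable functional with $|F|\le1$, and let $F_n:=F((|\widetilde X^n_{\fl{nt}}|/b_n)_t)$. Take two walks, with their continuations, independent given $\V$. By Lemma~\ref{pieces}, the variance of $\E^\V[F_n]$ is at most the probability that some vertex of generation $\ell$ is visited by both. Since $\E^\V[\beta^{(j)}(u)]=j\e^{-V(u)}$, that probability is at most
\[
\Eb\Big[\sum_{|u|=\ell}\min(1,j\e^{-V(u)})^2\Big]\le j^p\psi(p)^\ell ,
\]
which is summable in $n$. Thus $\E^\V[F_n]-\E[F_n]\to0$ almost surely, and $\E^*[F_n]-\E[F_n]\to0$ by dominated convergence. Apply this to a countable convergence-determining family of functionals. With Step 3, it proves the assertions on heights.

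\emph{Step 5: the trace.} Suppose that $\mathcal E_n$ holds and $T_j>n$. Let $k\le k'\le n$, and let $w$ be the last common ancestor of $X_k$ and $X_{k'}$. We claim that
\[
|w|-\ell\le\min_{k\le i\le k'}|X_i|\le|w| .
\]
The upper bound is clear, and so is the lower bound if $|w|<\ell$. Otherwise $w$ has an ancestor of type $1$ within distance $\ell$, and the walk stays in its subtree during $[k,k']$.

So the graph distance between $X_k$ and $X_{k'}$ is within $2\ell$ of $|X_k|+|X_{k'}|-2\min_{[k,k']}|X|$. Match $X_{\fl{nt}}$ with the point of $\mathcal T_H$ coded by $t$. The distortion of this correspondence between $\mathcal R_n/b_n$ and $\mathcal T_H$ is at most $2\ell/b_n+4\sup_{t\le1}\big||X_{\fl{nt}}|/b_n-H_t\big|$. Skorokhod's representation theorem gives the joint convergence.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{sub}}\label{s6}

\subsection{Sufficiency}

Suppose $\HP$. Then $\Hp$ holds by Lemma~\ref{mom}, and $c\sqrt n\le a_n\le Cn^{1/p}$. In particular $c_n/\ln^2n\to\infty$. We have $\Psi_n(1)=1$ and
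\[
\lambda^2\le\Psi_n(\lambda)\le C\lambda^{\alpha_0}\quad(\lambda\le1),\qquad c\lambda^{\alpha_0}\le\Psi_n(\lambda)\le\lambda^2\quad(1\le\lambda\le a_n).
\]
As $\Psi_n$ increases and $\Psi_n(\lambda)/\lambda^2$ does not, the sequence is locally equicontinuous, hence relatively compact.

Take a subsequence on which $\Psi_n\to\Phi$. By Proposition~\ref{key}, $n'g(\lambda/a_n)\to\Phi(\lambda)$, that is,
\[
\E\big[\exp(-\lambda\Sigma_{\fl{n't}}/a_n)\big]\to\e^{t\Phi(\lambda)}\qquad(\lambda,t>0).
\]
Since $\Phi(0+)=0$, the marginals converge in law. So the rescaled walk converges to a L\'evy process with exponent $\Phi$, which has no negative jumps. The bounds above give $\Phi'(0)=0$ and $\int^\infty d\lambda/\Phi<\infty$. Thus $\Phi$ is a mechanism.

We check the last condition of (F1). Let $y_k$ be the probability that a tree of the type-$1$ forest reaches generation $k$. Then
\[
y_k-y_{k+1}=\E_1[(1-y_k)^L]-(1-y_k)\ge c\Psi(y_k).
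\]
The inequality comes from Proposition~\ref{key} for small $y_k$, and from continuity and positivity otherwise. Hence at most $1+x/(c\Psi(x))\le Cx/\Psi(x)$ indices $k$ have $y_k\in(x,2x]$. Let $K\ge1$ and $x=2^iK/a_n<1$. By $\HP$, $x/\Psi(x)\le C(2^iK)^{1-\alpha_0}c_n$. Summing over $i\ge0$ gives
\[
\#\{k:y_k>K/a_n\}\le CK^{1-\alpha_0}c_n .
\]
Now $n'/a_n=c_n/\mu$. Given $\delta>0$, we can thus choose $K$ such that $y_{\fl{\delta n'/a_n}}\le K/a_n$ for large $n$. The probability in (F1) is then at least $(1-K/a_n)^{a_n}$, which tends to $\e^{-K}$.

So $\mu H^1(\fl{n't})/c_n\Rightarrow H^\Phi$. Propositions~\ref{forest} and~\ref{tree} give the convergence in Theorem~\ref{sub}, and with it the admissibility of $(c_n)$.

Under (ii) of Theorem~\ref{main}, Potter's bounds give $\HP$, and $\Psi_n(\lambda)\to\lambda^\alpha$. The bound $\Psi(\lambda)\ge c\lambda^2$ forces $\alpha\le2$. This proves the convergence in Theorem~\ref{main}, and hence (i).

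\subsection{Necessity}

Suppose $\Hr$, and let $(b_n)$ be admissible. The jumps have size $1/b_n$, so all limit points are continuous and start at $0$.

\emph{Step 1: $\Hp$ holds.} Let $X^*_n:=\max_{k\le n}|X_k|$. There are an integer $t$ and $\eps>0$ such that $\P^*(X^*_{tn}>\eps b_n)\ge\eps$ for all large $n$. Otherwise a diagonal subsequence would converge to $0$. By tightness and continuity of the limits, there is an integer $D\ge2$ such that $\P^*(X^*_{tn}>\eps b_{Dn}/2)<\eps$ for all large $n$. Comparing the two bounds gives $b_{Dn}>2b_n$ for $n\ge n_0$.

Use the first bound along $n_0D^k$, together with the monotonicity of $X^*$. We find $\gamma>0$ such that $\P^*(X_n^*\ge n^\gamma)\ge\eps$ for all large $n$. Since $X_n^*/b_n$ is tight, $b_n\ge cn^\gamma$.

Let $\omega_h$ be the $\P$-probability that the walk reaches generation $h$ before $\pa\rho$. At most $n$ excursions start before time $n$, so $n\,\omega_{\fl{n^\gamma}}\ge c$. Hence $\omega_h\ge h^{-C}$ for large $h$. By Lemma~\ref{poly} in the appendix, $\Hp$ holds.

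\emph{Step 2: the behaviour of $\Psi$.} By Propositions~\ref{forest} and~\ref{tree}, the processes $\mu H^1(\fl{n't})/b_n$ are relatively compact, with the same limit points as the walk. For $x>0$ set
\[
m_n(x):=\frac{\mu n'\,\eta(x/n')}{x\,b_n}.
\]
Suppose that a subsequence converges to $H$. By Lemma~\ref{geom} with $q=x/n'$, $m_n(x)$ has a finite limit $m(x)$ along it, and $H_{\xi/x}$ has the law of $m(x)\xi$. Moreover $m(x)>0$, because $H$ is continuous and not identically zero.

It follows that $\liminf_nm_n(1)>0$. The limit laws form a compact set of laws on continuous paths started at $0$. So $H_{\xi/x}\to0$ in probability as $x\to\infty$, uniformly over them, and therefore $\limsup_nm_n(x)\to0$.

We can thus fix $x>2$ such that $\eta(x/n')\le\frac x4\eta(1/n')$ for all large $n$. As $\eta$ is increasing and concave, $\eta(xq)\le\frac x2\eta(q)$ for all small $q$. With $y:=x/2>1$, this says that $g(y\lambda)\ge2y\,g(\lambda)$ for small $\lambda$. By Proposition~\ref{key}, $\Psi(y\lambda)\ge\frac32y\,\Psi(\lambda)$ for small $\lambda$. Iteration gives $\HP$, with $y^{\alpha_0}=3y/2$. Theorem~\ref{sub} is proved.

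Finally, suppose (i) of Theorem~\ref{main}. Then $(b_n)$ is admissible, and $\eta(x/n')/\eta(1/n')$ converges in $(0,\infty)$ for every $x>0$. A monotone function with this property is regularly varying at $0$ \cite[VIII.8, Lemma 3]{Fel}. By Lemma~\ref{mom} and Proposition~\ref{key}, the index of $\eta$ lies in $[1/2,1/p]$. Its inverse $g$, and hence $\Psi$, is regularly varying with an index in $[p,2]$. This is (ii).\qed

\section{Proof of Corollary~\ref{cor}}\label{s7}

Under $\Hp$, the function $s\mapsto\Lambda(\lambda s)/s$ is increasing and concave, and vanishes at $0$. So the integrand on the right of \eqref{PsiLam} lies in $[0,\Lambda(\lambda)]$. By bounded convergence,
\begin{equation}\label{abel}
\text{if $\Lambda$ is regularly varying at $0$ with index $\alpha\in(1,2]$, then }\Psi(\lambda)\sim\theta_\alpha\Lambda(\lambda).
\end{equation}

\emph{Part (a).} We have $0<\Eb[W^p]<\infty$ for $1<p<\alpha$, so $\Hp$ holds. Also $\Lambda(\lambda)/\lambda=\int dU(x)/(x+1/\lambda)$. Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} gives $\Lambda(\lambda)\sim\Gamma(3-\alpha)\Gamma(\alpha-1)\lambda^2U(1/\lambda)$. Now use \eqref{abel}.

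\medskip
\emph{Parts (b)--(d).} Here $\Hp$ holds for every $p\in(1,\kappa)$. We use a renewal argument in the manner of \cite{Gol,Liu}. Let $S'$ be the random walk with $\E[F(S'_1)]=\Eb[\sum_{|u|=1}\e^{-\kappa V(u)}F(-V(u))]$. Its drift is $\psi'(\kappa)\in(0,\infty)$. Set $z(s):=\e^{-\kappa s}\bar r(\e^s)$, which is continuous and positive. Iterate \eqref{rec}. The remainder after $k$ steps is at most $Cx^p\psi(p)^k$, so
\begin{equation}\label{ren}
\e^{-\kappa s}\Lambda(\e^s)=\sum_{k\ge0}\E[z(s+S'_k)].
\end{equation}
Since $Q(\mathbf q)\le\min(\sum q_v,(\sum q_v)^2)$, we have $\bar r(x)\le2\Eb[\min(xW_1,(xW_1)^2)]$.

Let $\kappa<2$ and $\delta:=\min(\kappa-1,2-\kappa)$. Then $z(s)\le2\Eb[W_1^\kappa\e^{-\delta|s+\ln W_1|}]$, so $z$ is directly Riemann integrable. By the renewal theorem on the line \cite[XI.9]{Fel}, $\e^{-\kappa s}\Lambda(\e^s)-\chi_0(s)\to0$ as $s\to-\infty$, where
\[
\chi_0=\frac1{\psi'(\kappa)}\int z\quad\text{(non-lattice case)},\qquad\chi_0(s)=\frac d{\psi'(\kappa)}\sum_{k\in\mathbb Z}z(s+kd)\quad\text{(lattice case)}.
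\]
We have $\int_0^\infty\varphi(xw)x^{-\kappa-1}dx=\Gamma(-\kappa)w^\kappa$. With \eqref{defect} and Tonelli's theorem, this yields
\[
\int z=\Gamma(1+\kappa)\Gamma(-\kappa)\,\Eb\Big[W^\kappa-\sum_{|u|=1}(A(u)W^u)^\kappa\Big].
\]
As $\Gamma(1+\kappa)\Gamma(-\kappa)=\pi/|\sin\pi\kappa|$, part (b) follows from \eqref{abel} and \eqref{cn}.

In the lattice case, bounded convergence in \eqref{PsiLam} gives $\lambda^{-\kappa}\Psi(\lambda)-\chi(\ln\lambda)\to0$, where
\[
\chi(s):=\Eb\big[(1+R)^{\kappa-1}\chi_0(s+\ln(1+R))-R^{\kappa-1}\chi_0(s+\ln R)\big].
\]
The function $y\mapsto y^{\kappa-1}\chi_0(s+\ln y)$ is a limit of increasing concave functions and is unbounded. So it is concave and strictly increasing, and $\chi$ is positive and continuous. Then $\HP$ holds, and $\Psi$ is regularly varying if and only if $\chi$ is constant.

Let $\kappa=2$. Then $z(s)\le C\min(1,\e^{-s})$, and $z(s)\to\sigma^2$ as $s\to-\infty$ by dominated convergence. The renewal measure of $S'$ is bounded on unit intervals. It is finite on $(-\infty,0]$ because $\psi(p)<1$, and its mass on $[0,y]$ is equivalent to $y/\psi'(2)$. By \eqref{ren} and \eqref{abel}, $\Psi(\lambda)\sim\sigma^2\lambda^2\ln(1/\lambda)/\psi'(2)$. Hence $c_n^2\sim\psi'(2)n/(\sigma^2\ln n)$, which proves (c).

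\medskip
\emph{An environment with no scaling limit.} Fix $\kappa\in(1,2)$, let $M$ be large, and put $\eps:=M^{1-\kappa}$. Give each vertex a Poisson number of children with $A=1/M$, of mean $M/(1+\eps)$. Give it an independent Poisson number of children with $A=M$, of mean $\eps/(M(1+\eps))$. Then
\[
\psi(t)=\frac{M^{1-t}+\eps M^{t-1}}{1+\eps},
\]
so ${\bf (H_c)}$ and ${\bf (H_\kappa)}$ hold, with span $\ln M$.

The walk $S'/\ln M$ has steps $\pm1$ and goes up with probability $1/(1+\eps)$. For large $M$, its Green function is at most $2$ everywhere and at least $1$ on the non-negative integers. By the Poisson structure, $r(x)=\varphi(y(x))$, where $y(x):=\Eb[\sum_{|v|=1}f(xA(v))]\le x$. So $\bar r(x)\le x^2/(1+x)$ and $z(s)\le\e^{-\delta|s|}$. For large $M$, \eqref{ren} gives, for all $x>0$ and all integers $k\ge0$,
\[
\Lambda(x)\le6x^\kappa,\qquad\Lambda(M^{-k-\frac12})\le6M^{-\delta/2}M^{-\kappa(k+\frac12)},\qquad\Lambda(M^{-k})\ge\bar r(1)M^{-\kappa k}.
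\]
By Jensen's inequality $x-f(x)\le\Lambda(x)$. So $y(1)\ge Mf(1/M)/(1+\eps)\ge(1-6\eps)/(1+\eps)\ge1/2$, and $\bar r(1)\ge c_0:=\e^{-1}\varphi(1/2)$.

Next, $\psi(\frac{1+\kappa}2)\le2\sqrt\eps$, so $\Eb[R^{(\kappa-1)/2}]\to0$ as $M\to\infty$. For large $M$, we thus have $6R^{\kappa-1}\le c_0/2$ with probability at least $1/2$. The integrand in \eqref{PsiLam} is non-negative and at least $\Lambda(\lambda)-6\lambda^\kappa R^{\kappa-1}$. Therefore $\chi(0)\ge c_0/4$. On the other hand, $\Psi\le\Lambda$ gives $\chi(\frac12\ln M)\le6M^{-\delta/2}$. So $\chi$ is not constant for large $M$, which completes (d).

\medskip
\emph{Part (e).} Let $\nu$ have the offspring law. Each of the two conditions implies $\Hp$. Here $R=1/(m-1)$, and \eqref{PsiLam} reads
\[
\Psi(\lambda)=\frac{m-1}m\,\E\Big[r\Big(\frac{m\lambda\xi_1}{m-1}\Big)\Big],\qquad r(x)=F(f(x/m)),\qquad F(s):=\Eb[(1-s)^\nu-1+\nu s].
\]
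Since $f(x)\sim x$, Lemma~\ref{Q} gives $r(x)\sim F(x/m)$. The function $r$ is non-decreasing. By Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$]{BGT}, $\Psi$ is regularly varying at $0$ with index $\alpha$ if and only if $F$ is. For $\alpha\in(1,2]$, this is the classical condition for $\nu$ to be attracted to an $\alpha$-stable law \cite[Theorems 8.1.6 and 8.3.1]{BGT}.\qed

\begin{remark}
Suppose that $\nu$ has a regularly varying tail of index $-\alpha$, with $\alpha\in(1,2)$. The last display and Proposition~\ref{key} give
$\P_1(L>x)\sim\Gamma(1+\alpha)\,m\,(m-1)^{-1-\alpha}\,\Pb(\nu>x)$.
This constant differs from the constant $C_0$ stated in the arXiv version of \cite{QX}. The two expressions agree at $\alpha=2$.
\end{remark}

\appendix
\section*{Appendix}
\subsection*{A technical lemma}

Recall that $\omega_h$ is the $\P$-probability of reaching generation $h$ before $\pa\rho$.

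\begin{lemma}\label{poly}
Suppose $\Hr$. If $\omega_h\ge h^{-C}$ for some $C$ and all large $h$, then $\Hp$ holds.
\end{lemma}

\begin{proof}
The quenched probability of visiting $u$ before $\pa\rho$ is at most
\[
\Big(\sum_{k\le|u|}\e^{V(u_k)}\Big)^{-1}\le\min_{k\le|u|}\e^{-V(u_k)} .
\]
Fix $t\in(0,1]$ with $\psi(t)\le1$. Let $S$ be the random walk with $\E[F(S_1)]=\psi(t)^{-1}\Eb[\sum_{|u|=1}\e^{-tV(u)}F(V(u))]$. Stop each ancestral line at the first vertex with a given property. By the many-to-one formula, the sum of $\e^{-tV(u)}$ over the stopped vertices has mean at most $1$.

Since $\psi(0)>\psi(t)$, $S_1$ is not identically $0$. Hence there is an integer $C_0$ such that
\[
\P(|S_n|\le2K)\le1/2\qquad\text{for all integers }K\ge1\text{ and }n=C_0K^2 .
\]
This is the Kolmogorov--Rogozin inequality \cite{Rog} if $S_1$ is not constant, and is obvious otherwise.

\emph{Step 1: $\psi(1)=1$.} Suppose $t<1$, and stop the lines when $V$ leaves $[-K,K]$. Any vertex $u$ is visited with probability at most $\min(1,\e^{-V(u)})\le\e^{-tV(u)}$. For a stopped vertex, this bound improves by a factor $\e^{-\min(t,1-t)K}$. Thus
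\[
\omega_h\le\e^{-\min(t,1-t)K}+\P\Big(\max_{k\le h}|S_k|\le K\Big)\le\e^{-\min(t,1-t)K}+2^{-\fl{h/n}} .
\]
Taking $K=\fl{h^{1/3}}$ contradicts the assumption. So $t=1$, and $\omega_h\le\psi(1)^h$ forces $\psi(1)=1$.

\emph{Step 2: $W_1$ has a moment of order larger than $1$.} We use a concave recursion, as in \cite{HS,Hu}. The quenched probability of reaching generation $k+1$ before $\pa\rho$ is $B/(1+B)$. Here $B=\sum_{|v|=1}A(v)\zeta_v$, and $\zeta_v$ is the quenched probability of reaching that generation from $v$ before $\rho$. Given the first generation, $B$ has mean $\omega_kW_1$. By Jensen's inequality, for $k<h$,
\[
1-\frac{\omega_{k+1}}{\omega_k}=\frac1{\omega_k}\Eb\Big[\frac{B^2}{1+B}\Big]\ge\Eb\Big[\frac{\omega_kW_1^2}{1+\omega_kW_1}\Big]\ge\frac12\,\Eb\big[W_1\mathbf 1_{\{W_1\ge1/\omega_h\}}\big].
\]
The sum of the left side over $k<h$ is at most $\ln(1/\omega_h)$. Hence $\Eb[W_1\mathbf 1_{\{W_1\ge h^C\}}]\le2C(\ln h)/h$ for large $h$. So $\psi(p')\le\Eb[W_1^{p'}]<\infty$ for some $p'\in(1,2]$, and $S_1^-$ has an exponential moment.

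\emph{Step 3: the drift is positive.} Suppose $\E[S_1]\le0$. Then $\E[S_n^-]\ge\frac12\E|S_n|\ge K/2$, while $\E[(S_n^-)^2]\le Cn^2$. By the Cauchy--Schwarz inequality, $\P(S_n<-K/4)\ge c/K^2$. Stop the lines when $V$ falls more than $K/4$ below its running maximum. A stopped vertex $u$ is visited with probability at most $\e^{-K/4}\e^{-V(u)}$, so
\[
\omega_h\le\e^{-K/4}+(1-c/K^2)^{\fl{h/n}} .
\]
Taking $K=\fl{h^{1/5}}$ gives a contradiction. Therefore $\E[S_1]\in(0,\infty]$, and $\psi(p)=\E[\e^{-(p-1)S_1}]<1$ for $p>1$ close enough to $1$.
\end{proof}

\subsection*{Notation}
\noindent
$W$, $R$, $\Psi$: see \eqref{Psi}. \quad $a_n$, $c_n$, $\Psi_n$: see \eqref{cn}.\\
$T_j$, $\beta$, $\cB$, $\cL$, $L$, $\widetilde X$, $H^1$, $g$, $\eta$, $\mu$, $n'$: see Section~\ref{s2}.\\
$\xi_i$, $Z_k$, $(\beta_k)$, $\pi$, $\tau$: see Section~\ref{s3}. \quad $\varphi$, $Q$, $f$, $f_\lambda$, $r$, $\bar r$, $\Lambda$: see Section~\ref{s4}.

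\end{document}
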